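\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oque}[thm]{Open Question}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Dbb}{\mathbb{D}}
\DeclareMathOperator{\cl}{cl}

\title{\scshape The structure of tame matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matroid is \emph{tame} if no circuit meets a cocircuit infinitely often. We prove that every connected tame matroid is determined by the finite minors displayed by a single base, together with a set of ends of a tree.

We deduce that, for regular uncountable $\kappa$, a $3$-connected tame matroid has a cocircuit of size at least $\kappa$ if and only if it has $U_{2,\kappa}$ or $M(K_{3,\kappa})$ as a minor. This extends a countability theorem of Bowler, Carmesin and Christian from graphic matroids to all tame matroids.

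The tree cannot be replaced by a decomposition along separations: we construct an infinite graphic matroid that has no $k$-separation for any $k$.
\end{abstract}

\section{Introduction}

Much of the theory of infinite matroids \cite{axioms} has been developed for \emph{tame} matroids, those in which each circuit meets each cocircuit in a finite set. This class is closed under duality and minors, and it is the setting for the infinite theories of representable matroids \cite{BC:excluded} and of graphic matroids. Bowler, Carmesin and Christian \cite{BCC} call a tame matroid \emph{graphic} if its finite minors are graphic. They showed that every such matroid is induced by a graph-like topological space, and they used this space to prove that in the $3$-connected case all circuits are countable. The purpose of this paper is to describe all tame matroids, with no assumption on their finite minors.

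Finite information cannot be enough for such a description. For a locally finite graph and a Borel set $\Psi$ of its ends, the topological circles using only ends from $\Psi$ are the circuits of a tame matroid, called a $\Psi$-matroid \cite{BC:det}. Bowler and Carmesin \cite{BC:ubiquity} found two situations in which a set of ends is the only further information needed. A tame matroid whose circuits are topological circles and whose cocircuits are bonds of a given locally finite graph is a $\Psi$-matroid. Also, a connected tame matroid can be recovered from its tree of $2$-sums and a set of ends of that tree. Both results concern matroids that come with a tree of separations of finite order, and the second says nothing about the $3$-connected pieces. We shall show that a set of ends always suffices.

To state this, let $s$ be a base of a connected matroid $M$ on $E$. The \emph{fundamental graph} $G_s$ is the graph on $E$ in which each $e\notin s$ is joined to the other elements of its fundamental circuit. We take a breadth-first spanning tree $T$ of $G_s$, called a \emph{search tree} (see Section~\ref{sec:rec}). The \emph{branches} at a vertex $t$ are the subtrees consisting of a child of $t$ and all its descendants. The \emph{ends} of $T$ are the rays starting at the root. A set $X\se E$ \emph{accumulates at a vertex} $t$ if it meets infinitely many branches at $t$. It \emph{accumulates at an end} if it contains a descendant of every vertex of that ray.

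The minor on $F\se E$ \emph{displayed} by $s$ is $M_s(F)=(M/(s\sm F))|F$. A cocircuit is \emph{elementary} if only finitely many of its elements are in $s$, and a circuit is \emph{elementary} if only finitely many of its elements are outside $s$. The elementary cocircuits are the cocircuits of the finite-rank matroids $M/(s\sm F)$ with $F$ finite. So they can be read off from the finite displayed minors, and dually so can the elementary circuits.

\begin{thm}\label{main}
Let $s$ be a base of a connected tame matroid $M$, and let $T$ be a search tree of $G_s$. Then there is a unique set $\Psi$ of ends of $T$ with the following properties.
\begin{enumerate}
\item The circuits of $M$ are the minimal nonempty sets that accumulate only at points of $s\cup\Psi$ and meet no elementary cocircuit just once.
\item The cocircuits of $M$ are the minimal nonempty sets that accumulate at no point of $s\cup\Psi$ and meet no elementary circuit just once.
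\end{enumerate}
In particular, $M$ is determined by $s$, its finite displayed minors, $T$ and $\Psi$.
\end{thm}

No countability or representability is assumed. Since every infinite set accumulates somewhere, the theorem shows that tameness always has a topological explanation, as it does in graph-like spaces: each point at infinity is reserved either for circuits or for cocircuits. Without tameness, much more information is needed even for a ray of $2$-sums \cite{BCP}.

The tree $T$ can take over the role that the representing space plays in \cite{BCC}. We use it to find exactly what is responsible for uncountable circuits and cocircuits. Let $U_{2,\kappa}$ be the uniform matroid of rank $2$ on $\kappa$ elements, and let $M(K_{3,\kappa})$ be the finite cycle matroid of $K_{3,\kappa}$.

\begin{thm}\label{unavoidable}
Let $\kappa$ be a regular uncountable cardinal and let $M$ be a $3$-connected tame matroid. Then $M$ has a cocircuit of size at least $\kappa$ if and only if it has $U_{2,\kappa}$ or $M(K_{3,\kappa})$ as a minor. If $M$ has at least $\kappa$ elements, then $M$ or $M^*$ has one of these minors.
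\end{thm}

This is a matroidal counterpart of Halin's theorem that every $k$-connected graph of order $\kappa$ contains a subdivision of $K_{k,\kappa}$ \cite{Halin}. It is also an uncountable counterpart of the theorem of Ding, Oporowski, Oxley and Vertigan \cite{DOOV} on large finite $3$-connected matroids, whose list additionally contains wheels, whirls and spikes.

\begin{cor}\label{frame}
If all finite minors of a $3$-connected tame matroid are frame matroids, then all its circuits are countable.
\end{cor}

For graphic matroids this is \cite[Theorem~1.1]{BCC}. For Dowling matroids it answers Problem~3.1 of \cite{OP}.

In view of \cite{BC:ubiquity}, one might expect that the tree in Theorem~\ref{main} could be replaced by a decomposition along separations of finite order. This fails as badly as possible.

\begin{thm}\label{infcon}
There is a countably infinite graphic matroid that has no $k$-separation for any $k\geq 1$.
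\end{thm}

Bruhn and Wollan \cite{BW} asked for an infinite matroid that is \emph{infinitely connected} in this sense. Bowler and Geschke \cite{BG} obtained uniform examples from fragments of Martin's Axiom; see \cite{OpenAI} for related constructions in ZFC. Those uniform matroids are not tame, and to our knowledge no tame example was known. Ours is given by an explicit construction.

After collecting some basic facts in Section~\ref{sec:pre}, we prove our main tool in Section~\ref{sec:link}: in a tame matroid, a circuit cannot be linked infinitely often to a cocircuit. Theorem~\ref{main} is proved in Section~\ref{sec:rec}, and Theorem~\ref{unavoidable} and Corollary~\ref{frame} in Section~\ref{sec:unc}. Section~\ref{sec:ex} contains the construction for Theorem~\ref{infcon}, and we close with an open problem in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:pre}

We use the matroid terminology of \cite{axioms,Oxley}. The following standard facts and their duals will be used without comment; see \cite{axioms} and \cite[Section~2]{BCC}.

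\begin{lem}
Let $M$ be a matroid on $E$, let $X\se E$ and let $e\in E\sm X$.
\begin{enumerate}
\item We have $e\in\cl(X)$ if and only if there is a circuit $o$ with $e\in o\se X+e$, and if and only if every cocircuit containing $e$ meets $X$.
\item $X$ is a union of circuits if and only if it meets no cocircuit just once.
\item Every circuit of a minor of $M$ is included in a circuit of $M$.
\item If $s$ and $s'$ are bases and $s\sm s'$ is finite, then $|s\sm s'|=|s'\sm s|$.
\end{enumerate}
\end{lem}

The \emph{connectivity} $\lambda(X)\in\Nbb\cup\{\infty\}$ of $X\se E$ is the number of elements that must be removed from the union of a base of $X$ and a base of $E\sm X$ to obtain a base of $M$; it does not depend on the choices made \cite{BW}. The partition $(X,E\sm X)$ is a \emph{$k$-separation} if both sides have at least $k$ elements and $\lambda(X)<k$. A matroid is \emph{$3$-connected} if it has no $1$- or $2$-separation.

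For a base $s$, we write $N_s(x)$ for the neighbourhood of $x$ in $G_s$. Thus $N_s(x)+x$ is the fundamental cocircuit of $x$ if $x\in s$, and its fundamental circuit otherwise. Elements $x\in s$ and $y\notin s$ are adjacent precisely when $s-x+y$ is a base. The graph $G_s$ is bipartite, and it does not change if we replace $M$ by $M^*$ and $s$ by $E\sm s$. The minor $M_s(F)$ has the base $s\cap F$, with fundamental graph $G_s[F]$.

Let $r(Y\mid K)\in\Nbb\cup\{\infty\}$ be the rank of $Y\sm K$ in $M/K$. For $A\se s$ and $Y\se E\sm s$, and for arbitrary $X,U\se E$, we put
\[
\rho_s(A,Y)=r(Y\mid s\sm A),\qquad
\mu_s(X,U)=\rho_s(X\cap s,U\sm s)+\rho_s(U\cap s,X\sm s).
\]
As in the finite theory \cite{Truemper}, $\rho_s(A,Y)$ behaves like the rank of a submatrix with rows $A$ and columns $Y$.

\begin{lem}\label{rho}
Let $s$ be a base, $A\se s$ and $Y\se E\sm s$.
\begin{enumerate}
\item $\rho_s(A,Y)$ is the supremum of $|Y'|$ over all finite $A'\se A$ and $Y'\se Y$ such that $(s\sm A')\cup Y'$ is a base. So duality just swaps its arguments.
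\item $\rho_s$ is monotone and subadditive in each argument. We have $\rho_s(A,Y)\leq |A|,|Y|$, and $\rho_s(A,Y)=0$ if and only if $G_s$ has no $A$--$Y$ edge.
\item If $s'=s-x+y$ is a base with $x\notin A$ and $y\notin Y$, then $\rho_{s'}(A,Y)$ is finite if and only if $\rho_s(A,Y)$ is.
\item If $\mu_s(X,U)$ is finite, then there is a finite $F\se U$ with $\mu_s(X',F)=\mu_s(X',U)$ for all $X'\se X$.
\item $\lambda(X)=\mu_s(X,E\sm X)$. So $M$ and $G_s$ have the same components.
\end{enumerate}
\end{lem}

\begin{proof}
A finite $Y'\se Y$ is independent in $M/(s\sm A)$ if and only if it can be extended by elements of $A$ to a base of that matroid, and then exactly $|Y'|$ elements of $A$ are left out. This gives (1). Statement (2) is clear for the second argument, and follows for the first by duality. In (3), both values lie between $q$ and $q+1$, where $q=r(Y\mid (s+y)\sm A)$.

If $\rho_s(A,Y)$ is finite, then a base $F$ of $Y$ in $M/(s\sm A)$ is finite, and $\rho_s(A',F)=\rho_s(A',Y)$ for all $A'\se A$. This fact and its dual give (4). For (5), extend $s\cap X$ to a base of $X$ and $s\sm X$ to a base of $E\sm X$. The numbers of elements added are the two summands of $\mu_s(X,E\sm X)$.
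\end{proof}

\section{Linking circuits to cocircuits}\label{sec:link}

In this section and the next two, $M$ is a tame matroid on $E$.

A key step in \cite[Section~5]{BCC} is that a graph-like space inducing a matroid cannot contain certain infinite fans from a vertex to an arc. This phenomenon goes back to the Bean graph, whose cycles and double rays do not form a matroid \cite{Higgs}. We shall prove a version that makes sense in any matroid.

\begin{prop}\label{link}
Let $o$ be a circuit and $b$ a cocircuit of $M$, and let $K\se E$. Then no infinite subset of $o\cap\cl(K\cup b)$ is independent in $M/K$.
\end{prop}

We begin with fundamental circuits and cocircuits. A \emph{window at $e$} is a triple $(s,A,Y)$ such that $s$ is a base avoiding $e$, such that $\rho_s(A,Y)=\infty$, and such that for some $f\in s$ we have $A\se N_s(e)-f$ and $Y\se N_s(f)-e$. Duality swaps $A$ with $Y$ and $e$ with $f$. Our first aim is to show that there are no windows.

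\begin{lem}\label{column}
For any window $(s,A,Y)$ there is $d\in Y$ with $\rho_s(A\cap N_s(d),Y)=\infty$. Dually, there is $c\in A$ with $\rho_s(A,Y\cap N_s(c))=\infty$.
\end{lem}

\begin{proof}
Let $e$ and $f$ be as in the definition, and suppose that there is no such $d$. By Lemma~\ref{rho}(2), if we remove finitely many sets $N_s(d)$ with $d\in Y$ from $A$, then what remains still has a neighbour in $Y$. So we can recursively choose adjacent elements $c_n\in A$ and $d_n\in Y$ such that $c_n\notin N_s(d_m)$ for all $m<n$.

Let $K=s\sm\{c_n\mid n\in\Nbb\}$. The fundamental circuit of $d_n$ contains $c_n$ and is included in $K\cup\{c_0,\dots,c_n,d_n\}$. By induction,
\[
\cl(K\cup\{d_0,\dots,d_n\})=\cl(K\cup\{c_0,\dots,c_n\})
\]
for all $n$. Hence $K\cup\{d_n\mid n\in\Nbb\}$ spans $s$, and so it spans $e$. A circuit witnessing this contains only finitely many $d_n$, since these all lie in the fundamental cocircuit of $f$. Thus $e\in\cl(K\cup\{c_0,\dots,c_n\})$ for some $n$, contradicting $c_{n+1}\in N_s(e)$.
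\end{proof}

\begin{lem}\label{pivot}
For any window $(s,A,Y)$ at $e$ there are $c\in A$, $d\in Y$, $A'\se A-c$ and $Y'\se Y-d$ such that $(s-c+d,A',Y')$ is a window at $e$.
\end{lem}

\begin{proof}
By Lemma~\ref{column}, there is $c\in A$ such that $Y_1=Y\cap N_s(c)$ satisfies $\rho_s(A,Y_1)=\infty$. Consider the base $s'=s-c+e$. We have $N_{s'}(c)=N_s(e)-c+e$ and $N_{s'}(e)=N_s(c)-e+c$. So $(s',A-c,Y_1)$ is a window at $c$, by Lemma~\ref{rho}(3). Applying Lemma~\ref{column} to this window, we get $d\in Y_1$ such that $A'=(A-c)\cap N_{s'}(d)$ satisfies $\rho_{s'}(A',Y_1)=\infty$. Let $Y'=Y_1-d$.

As $d\in N_s(c)$, the set $s''=s-c+d$ is a base, and $Y'\se N_{s''}(d)$. Since $s''+e=s'+d$, the fundamental circuit of $e$ with respect to $s''$ is that of $d$ with respect to $s'$. So $A'\se N_{s''}(e)$. Finally, $\rho_{s''}(A',Y')=\infty$ by Lemma~\ref{rho}(3).
\end{proof}

\begin{lem}\label{nowindow}
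If $s$ is a base, $e\notin s$ and $f\in s$, then $\rho_s(N_s(e),N_s(f))$ is finite.
\end{lem}

\begin{proof}
Otherwise $(s,N_s(e)-f,N_s(f)-e)$ is a window at $e$. Repeated application of Lemma~\ref{pivot} gives distinct $c_n\in N_s(e)$, distinct $d_n\in N_s(f)-e$, and bases $s_0=s$ and $s_{n+1}=s_n-c_n+d_n$, such that $c_n\in N_{s_n}(e)$ for all $n$. Let
\[
s_\infty=(s\sm\{c_n\mid n\in\Nbb\})\cup\{d_n\mid n\in\Nbb\}.
\]
By tameness, each cocircuit contains only finitely many $c_n$, and each circuit contains only finitely many $d_n$. A cocircuit avoiding $s_\infty$ would therefore avoid some base $s_n$, which is impossible. So there is a circuit $o$ with $e\in o\se s_\infty+e$. For large $n$ we have $o\se s_n+e$, so that $o=N_{s_n}(e)+e$. But then $c_n\in o$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{link}]
Suppose that $Z$ is such an infinite set. Replacing $K$ by $K\sm b$, we may assume that $K$ avoids $b$. Obtain an independent set $A$ from $o$ by removing the finite set $o\cap b$ and one further element. We may assume that $Z\se A$.

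Extend $A$ to a base of $A\cup K$, then to a base of the hyperplane $E\sm b$, and then to a base $s$ of $M$. Then $b=N_s(f)+f$ for the unique $f\in s\cap b$. The set $L=s\sm(A\cup K)$ is independent in $M/(A\cup K)$, and so also in $M/(Z\cup K)$. Hence $Z\cup L$ is independent in $M/K$. Using $Z\se\cl(K\cup b)$ and $s\sm A\se K\cup L$, we get
\[
\infty=r(Z\mid K\cup L)\leq r(b\mid K\cup L)\leq r(b\mid s\sm A)=\rho_s(A,N_s(f)).
\]
Every element of $A$ has a neighbour in the finite set $o\sm s$, since its fundamental cocircuit cannot meet $o$ just once. By subadditivity, this contradicts Lemma~\ref{nowindow}.
\end{proof}

We shall use Proposition~\ref{link} through the following two consequences.

\begin{cor}\label{mu}
For any base $s$, circuit $o$ and cocircuit $b$, the value $\mu_s(o,b)$ is finite.
\end{cor}

\begin{proof}
Proposition~\ref{link} with $K=s\sm b$ shows that $\rho_s(b\cap s,o\sm s)$ is finite. If $\rho_s(o\cap s,b\sm s)$ were infinite, there would be a base $(s\sm Z)\cup Y$ with $Z\se o\cap s$ and with $Y\se b\sm s$ infinite. Then $Z$ would be infinite too, contradicting Proposition~\ref{link} with $K=s\sm Z$.
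\end{proof}

The \emph{position} of a vertex on a path is its distance along that path from the first vertex.

\begin{lem}\label{paths}
Let $s$ be a base, $o$ a circuit and $b$ a cocircuit. There is no infinite sequence $P_0,P_1,\dots$ of disjoint finite induced paths in $G_s$, each starting in $b$ and ending in $o$, with the following property.
\begin{itemize}
\item[$(*)$] If $i<j$ and $u\in P_i$ is adjacent to $v\in P_j$, then $u\in s$, and the position of $v$ is smaller than that of $u$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that there is such a sequence. As $o\cap b$ is finite, we may assume that each path has at least two vertices. Obtain $I$ from $s$ as follows: remove the vertices of the paths that are in $s$ and are not last vertices, and add those that are outside $s$ and are not first vertices. Then $I$ includes the set $Z$ of last vertices. Let $K=I\sm Z$. To contradict Proposition~\ref{link}, it suffices to show that $I$ is independent and that $Z\se\cl(K\cup b)$.

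Suppose that $I$ includes a circuit $o'$. Choose $x\in o'\sm s$ of smallest position. It is not a first vertex, and its predecessor $y$ lies in $s\sm I$. The fundamental cocircuit of $y$ meets $o'$ in a second element $x'$, which is a neighbour of $y$ in $o'\sm s$. If $x'$ is on the same path as $y$, it is the predecessor of $y$. If not, then $(*)$ applies with $u=y$ and $v=x'$. In both cases $x'$ has smaller position than $x$, a contradiction.

Next we show, by induction on $j$ and then along $P_j$, that each $y\in P_j\cap s$ is spanned by $K\cup b$. If $y$ is the first vertex, it is in $b$. Otherwise its predecessor $x$ is in $K\cup b$. By $(*)$, each neighbour of $x$ other than $y$ is the predecessor of $x$, or lies on an earlier path, or lies on none of the paths and so is in $K$. Thus the fundamental circuit of $x$ shows that $y\in\cl(K\cup b)$. Hence $K\cup b$ spans $s$, and so it spans $Z$.
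\end{proof}

\section{Reconstruction}\label{sec:rec}

Now let $M$ be connected, and let $s$ be a base. A \emph{search tree} $T$ of $G_s$ is constructed as follows. Choose a root and a well-order of $E$. The \emph{level} of a vertex is its distance from the root in $G_s$. Suppose that level $n$ has been given a well-order $<$. We take the parent of a vertex of level $n+1$ to be its $<$-least neighbour in level $n$. Then we define $<$ on level $n+1$ by comparing parents, breaking ties by the chosen well-order of $E$. Note that $T$ is also a search tree for $M^*$ and $E\sm s$.

Any path of $T$ leading away from the root is induced in $G_s$. We order the branches at a vertex $t$ according to the children of $t$ that they contain.

\begin{lem}\label{lex}
Let $B<B'$ be branches at $t$. If $u\in B$ is adjacent to $v\in B'$, then the level of $v$ is one less than that of $u$.
\end{lem}

\begin{proof}
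Otherwise it is one more, as $G_s$ is bipartite, and so the parent of $v$ lies in $B'$. But in each level the vertices of $B$ precede those of $B'$, so $u$ contradicts the choice of that parent.
\end{proof}

\begin{lem}\label{star}
No circuit accumulates at a vertex $t\in s$.
\end{lem}

\begin{proof}
Suppose that some circuit $o$ does. If there is a level $k$ such that the intersection of some circuit with that level accumulates at $t$, then choose $k$ least and let $o$ be such a circuit. If not, put $k=\infty$. Choose branches $B_0<B_1<\dots$ at $t$ and elements $z_i\in o\cap B_i$, all of level $k$ if $k$ is finite. Let $P_i$ be the path in $T$ from the child of $t$ in $B_i$ to $z_i$. These paths start in the fundamental cocircuit of $t$.

Let $x\in P_i\sm s$. By Lemma~\ref{lex}, the neighbours of $x$ on later paths all lie in a single level below $k$. They also lie in the fundamental circuit of $x$. So by the choice of $k$ they lie on only finitely many paths. Passing to a subsequence, we may therefore assume that no vertex of $P_i\sm s$ has a neighbour on a later path. Now $(*)$ holds by Lemma~\ref{lex}, contradicting Lemma~\ref{paths}.
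\end{proof}

We need slightly more. For a circuit $o$, let $\hat o$ consist of $o$ and all neighbours of elements of $o\sm s$. Dually, for a cocircuit $b$, let $\hat b$ consist of $b$ and all neighbours of elements of $b\cap s$.

\begin{lem}\label{hull}
For any circuit $o$, the set $\hat o$ does not accumulate at any vertex $t\in s$.
\end{lem}

\begin{proof}
By Lemma~\ref{star}, $o$ meets only finitely many branches at $t$, and each element outside $s$ has neighbours in only finitely many of them. So if the lemma fails, then there are branches $B_0<B_1<\dots$ at $t$ avoiding $o$, and distinct $x_i\in o\sm s$ such that $x_i$ has a neighbour in $B_i$. Let $P_i$ start at the child of $t$ in $B_i$, follow $T$ towards such a neighbour until it first reaches a neighbour of $x_i$, and then go to $x_i$. These paths are disjoint and induced.

A vertex of $P_i\sm s$ has neighbours in only finitely many $B_j$, and it is adjacent to no $x_j$. A vertex of $P_i\cap s$ is adjacent to only finitely many $x_j$, by tameness. So after passing to a subsequence, every edge between $P_i$ and $P_j$ with $i<j$ joins $B_i\cap s$ to $B_j$. Once more $(*)$ holds by Lemma~\ref{lex}, contradicting Lemma~\ref{paths}.
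\end{proof}

Let $\Psi$ be the set of ends of $T$ at which some circuit accumulates.

\begin{lem}\label{ends}
Let $\omega$ be an end of $T$. If $\omega\in\Psi$, then there is no cocircuit $b$ such that $\hat b$ accumulates at $\omega$. If $\omega\notin\Psi$, then some cocircuit accumulates at $\omega$.
\end{lem}

\begin{proof}
Suppose that a circuit $o$ and a set $\hat b$ both accumulate at $\omega$. For every $n$, the vertex of $\omega$ in level $n+1$ has descendants in both sets. So $G_s$ has a path from $b$ to $o$ using no level below $n$, and we may take it to be induced. Thus we can recursively choose infinitely many disjoint induced paths from $b$ to $o$ with no edges between them. This contradicts Lemma~\ref{paths}.

For the second statement, let $R=r_0r_1\dots$ be a tail of $\omega$ with $r_0\notin s$, and let $X=(s\sm R)\cup\{r_2,r_4,\dots\}$. Recall that $R$ is induced. If there were a circuit $o$ with $r_0\in o\se X+r_0$, then the fundamental cocircuits of $r_1,r_3,\dots$ would successively force $r_2,r_4,\dots$ into $o$, giving $\omega\in\Psi$. So some cocircuit $b$ contains $r_0$ and avoids $X$. Now the fundamental circuits of $r_0,r_2,\dots$ successively force $r_1,r_3,\dots$ into $b$.
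\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{star}, every circuit accumulates only at points of $s\cup\Psi$. So for (1) it suffices to show the following: if $X$ accumulates only at points of $s\cup\Psi$ and meets some cocircuit $b$ in a single element $e$, then it meets some elementary cocircuit just once.

By Lemma~\ref{ends} and the dual of Lemma~\ref{hull}, the set $\hat b$ accumulates at no point of $s\cup\Psi$. So $X\cap\hat b$ accumulates nowhere. Its elements and their ancestors therefore form a locally finite tree with no ray, which is finite by K\"onig's Lemma. Let $F$ be the set of those elements of $b\cap s$ that lie in $X$ or have a neighbour in $X$. Any such neighbour lies in the finite set $X\cap\hat b$, and by tameness it has only finitely many neighbours in $b$. So $F$ is finite.

Suppose that there is a circuit $o$ with $e\in o\se(s\sm F)\cup X$. It meets $b$ in a second element $f$, which must lie in $(b\cap s)\sm F$. The fundamental cocircuit of $f$ meets $o$ in a second element too. This element is outside $s$, so it is a neighbour of $f$ in $X$, contradicting $f\notin F$. Hence there is a cocircuit meeting $(s\sm F)\cup X$ precisely in $e$. This cocircuit is elementary, which proves (1).

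By Lemma~\ref{ends}, the ends at which some cocircuit accumulates are exactly those outside $\Psi$. This shows that (2) is (1) applied to $M^*$, and also that no other set of ends satisfies both (1) and (2).
\end{proof}

If $G_s$ has finite diameter, then $T$ has no ends, and we get the following.

\begin{cor}
If $G_s$ has finite diameter, then $M$ is the only tame matroid on $E$ with base $s$ and the same finite displayed minors. \qed
\end{cor}

A tame matroid is \emph{binary} if all circuit-cocircuit intersections have even size \cite{BC:excluded}. For these, and so in particular for graphic matroids, the finite information is just the graph $G_s$.

\begin{cor}
If $M$ is binary, then its circuits are the minimal nonempty sets that accumulate only at points of $s\cup\Psi$ and meet $N_s(f)+f$ evenly for each $f\in s$.
\end{cor}

\begin{proof}
An elementary cocircuit $b$ is the symmetric difference of the fundamental cocircuits of the elements of $b\cap s$. Indeed, these two sets differ by a set that avoids $s$ and meets each fundamental circuit evenly, and such a set is empty. So the sets described meet every elementary cocircuit evenly, and Theorem~\ref{main} applies.
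\end{proof}

\section{Uncountable circuits in the 3-connected case}\label{sec:unc}

We keep the notation of the last section, and fix a regular uncountable cardinal $\kappa$. We shall use Fodor's Lemma in the following form: a function that maps each nonzero limit ordinal below $\kappa$ to a smaller ordinal is constant on a set of size $\kappa$.

We also need the well-known \emph{free set lemma}: if $\varphi(\alpha)$ is a finite subset of $\kappa$ for each $\alpha<\kappa$, then there is a set of size $\kappa$ in which $\beta\notin\varphi(\alpha)$ for all distinct $\alpha$ and $\beta$. To see this, use Fodor's Lemma to find $\gamma$ such that $\varphi(\alpha)\cap\alpha\se\gamma$ for $\kappa$ many $\alpha>\gamma$. Then choose among these recursively, each above all those chosen before and above their sets $\varphi(\alpha)$.

\begin{lem}\label{bigstar}
Let $Z$ be a set of $\kappa$ elements lying in distinct branches at a vertex $t$. If $t\in s$, then some cocircuit contains $\kappa$ elements of $Z$. If $t\notin s$, then some circuit does.
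\end{lem}

\begin{proof}
By duality we may assume that $t\in s$. For $z\in Z$, let $P_z$ be the path in $T$ from a child of $t$ up to $z$. By Lemma~\ref{star}, each vertex of $P_z\sm s$ has neighbours on only finitely many of these paths. By the free set lemma, we may assume that there are no edges between different paths.

Obtain $I$ from $s$ by removing all vertices of the paths that are in $s$, and adding those that are outside $s$ and not in $Z$. Suppose that $I$ includes a circuit $o$. Then $o$ meets some $P_z$. Let $x$ be the last vertex of $P_z$ in $o$. The successor of $x$ is in $s$, and its fundamental cocircuit meets $o$ only in $x$, which is impossible. So $I$ is independent, and there is a cocircuit $b$ with $b\cap I=\{t\}$.

The fundamental circuit of any $x\in P_z\sm s$ consists of $x$, its neighbours on the path $tP_z$, and elements of $I-t$. So if the predecessor of $x$ on $tP_z$ is in $b$, then so is its successor if $x\neq z$, and so is $x$ itself if $x=z$. By induction along the path, $z\in b$.
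\end{proof}

We shall find the two minors of Theorem~\ref{unavoidable} in the following configuration.

\begin{lem}\label{book}
Let $N$ be a finitary matroid and let $L$ be an independent set of size $2$. Suppose that $N/L$ has $\kappa$ components $X_\alpha$, and that each of them is finite and spans $L$ in $N$. Then $N$ has $U_{2,\kappa}$ or $M(K_{3,\kappa})$ as a minor.
\end{lem}

\begin{proof}
Contracting a set that is independent in $N/L$ does not change the restriction of $N$ to the union of $L$ and the components avoided by that set. So we can simplify all the components separately. We may thus assume that deleting or contracting an element of any $X_\alpha$ would violate the hypotheses.

Let $Q=(N/L)|X_\alpha$ and $x\in X_\alpha$. As $Q$ is connected and has at least two elements, $x$ is not a loop of $Q$. In $N/x$, the set $L$ is therefore independent and spanned by $X_\alpha-x$. So $Q/x$ is disconnected. By Tutte's theorem \cite[Theorem~4.3.1]{Oxley}, one of $Q/x$ and $Q\backslash x$ is connected, so $Q\backslash x$ is. Hence $X_\alpha-x$ does not span $L$ in $N$. As $x$ was arbitrary, $X_\alpha$ is independent in $N$. So $Q^*$ is a connected matroid of rank $2$ all of whose single-element deletions are disconnected, that is, $Q^*\cong U_{2,3}$. Thus $X_\alpha=\{x^1_\alpha,x^2_\alpha,x^3_\alpha\}$, and these elements are parallel in $N/L$.

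Assume that there is no $U_{2,\kappa}$ minor, and let $i<j$. Contracting all the $x^i_\alpha$ gives a matroid of rank $2$ in which no $x^j_\alpha$ is a loop. So $\kappa$ of the $x^j_\alpha$ are parallel there. We delete the other components, and do this in turn for each of the three pairs $i<j$. Now all the sets $\{x^i_\alpha,x^j_\alpha,x^i_\beta,x^j_\beta\}$ with $\alpha\neq\beta$ are dependent in $N$. They are circuits, since each $X_\alpha$ is independent and meets no circuit just once.

Identify the $X_\alpha$ with the $3$-edge stars of $K_{3,\kappa}$, so that these circuits are its $4$-cycles. Any $n\geq1$ of the stars have rank $n+2$ in $N$. In particular the $6$-cycles are dependent, and hence all cycles are. A spanning tree of the subgraph $K_{3,n}$ formed by $n$ stars either includes a whole star or spans one by means of a $4$-cycle. So it spans $L$, and then it spans all $n$ stars. Having $n+2$ edges, it is independent. As $N$ is finitary, $N\backslash L=M(K_{3,\kappa})$.
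\end{proof}

\begin{proof}[Proof of Theorem~\ref{unavoidable}]
Both $U_{2,\kappa}$ and $M(K_{3,\kappa})$ have cocircuits of size $\kappa$, which gives one implication. If $|E|\geq\kappa$, then some vertex of a search tree has at least $\kappa$ children, so $M$ or $M^*$ has a cocircuit of size at least $\kappa$. It remains to find one of the two minors in $M$, given such a cocircuit $b$ of $M$.

The matroid $M|b$ is simple, and it is finitary by tameness. Suppose first that it has a base of size less than $\kappa$. Then $\kappa$ of its elements are spanned by one finite set. So $M$ has a simple minor of finite rank with $\kappa$ elements, and we choose one of least rank. After contracting an element, this minor has fewer than $\kappa$ parallel classes. One of these has size $\kappa$, and gives a restriction $U_{2,\kappa}$.

We may therefore choose the base $s$ so that $|s\cap b|\geq\kappa$. Then there is a vertex $t$ of $T$ at which at least $\kappa$ branches meet $s\cap b$. By the dual of Lemma~\ref{star}, $t\in s$. The children of $t$ are outside $s$, so each of these branches has at least two elements.

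We recursively construct an increasing chain $(S_\alpha\mid\alpha<\kappa)$ of subtrees of $T$ of size less than $\kappa$, taking unions at limits. Let $S_0$ be finite with at least two vertices, and let it contain the root and $t$. Given $S_\alpha$, the \emph{anchor} of $x\notin S_\alpha$ is its last ancestor in $S_\alpha$. Let $D_\alpha$ be the set of those $x\notin S_\alpha$ whose anchor is in $s$. Some branch at $t$ with at least two elements avoids $S_\alpha$, and so is included in a component $K_\alpha$ of $G_s[D_\alpha]$. As $M$ is $3$-connected, $\lambda(K_\alpha)\geq2$. By Lemma~\ref{rho}, there are finite sets $X_\alpha\se K_\alpha$ and $U_\alpha\se E\sm K_\alpha$ with
\[
\mu_s(X_\alpha,U_\alpha)\geq2 .
\]
We may assume that $G_s[X_\alpha]$ is connected and that each element of $U_\alpha$ has a neighbour in $X_\alpha$. Thus each element of $U_\alpha$ lies in $S_\alpha$ or has its anchor outside $s$. We obtain $S_{\alpha+1}$ from $S_\alpha$ by adding the elements of $X_\alpha\cup U_\alpha$ and their ancestors. Note that the sets $X_\alpha$ are disjoint.

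List $X_\alpha\cup U_\alpha$ as a finite sequence. For each entry, record whether it is in $X_\alpha$ and whether it is in $S_\alpha$. Record also the entry itself if it is in $S_\alpha$, and its anchor otherwise. If $\alpha$ is a limit, this record mentions only elements of some $S_\beta$ with $\beta<\alpha$. By Fodor's Lemma and the regularity of $\kappa$, the record is the same for all $\alpha$ in some set $J$ of size $\kappa$.

Fix a place in the list at which the entries are not in $S_\alpha$. For $\alpha<\beta$ in $J$, the entries at this place lie in different branches at their common anchor, since the branch for $\alpha$ meets $S_\beta$ and that for $\beta$ does not. We apply Lemma~\ref{bigstar} at each such place, shrinking $J$ each time. After this, $X=\bigcup_{\alpha\in J}X_\alpha$ is covered by finitely many cocircuits, and $U=\bigcup_{\alpha\in J}U_\alpha$ is covered by finitely many circuits and a finite set. By Corollary~\ref{mu}, $\mu_s(X,U)$ is finite. So by Lemma~\ref{rho}(4) there is a single finite set $F$ with $\mu_s(X_\alpha,F)\geq2$ for all $\alpha\in J$.

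By tameness, each element outside $s$ has only finitely many neighbours in $X$. Discarding finitely many indices, we may assume that each $X_\alpha$ avoids $F$ and has no neighbour in $F\sm s$. Then $\rho_s(F\cap s,X_\alpha\sm s)\geq2$. Shrinking $J$ again, we find a $2$-element set $L\se F\cap s$ with $\rho_s(L,X_\alpha\sm s)=2$ for all $\alpha\in J$. By the free set lemma, we may also assume that there are no edges between different sets $X_\alpha$.

Let $N=M_s(L\cup\bigcup_{\alpha\in J}X_\alpha)$. This matroid is finitary, since $X$ is covered by finitely many cocircuits of $M$. The components of $N/L$ are the $X_\alpha$, by Lemma~\ref{rho}(5). In $N$, the set $L\cup(X_\alpha\cap s)$ is a base of $L\cup X_\alpha$, and $X_\alpha$ has rank at least $|X_\alpha\cap s|+\rho_s(L,X_\alpha\sm s)$. So $X_\alpha$ spans $L$, and Lemma~\ref{book} completes the proof.
\end{proof}

Recall that a finite matroid is a \emph{frame matroid} if it is a restriction of a matroid with a base $B$ such that each element is spanned by at most two elements of $B$. Graphic matroids and Dowling matroids are of this kind.

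\begin{proof}[Proof of Corollary~\ref{frame}]
Consider a frame matroid of rank $r$ with $n$ elements, whose cocircuits all have size at least $g$. For $v\in B$, the set of its elements not spanned by $B-v$ is a union of cocircuits. At least $r$ of these sets are nonempty, and each element lies in at most two of them. So $gr\leq 2n$.

This inequality fails for $U_{2,7}^*$, where $(g,r,n)=(3,5,7)$, and for $M^*(K_{3,5})$, where $(g,r,n)=(4,8,15)$. By the dual of Theorem~\ref{unavoidable} with $\kappa=\aleph_1$, a $3$-connected tame matroid with an uncountable circuit has one of these as a minor.
\end{proof}

\section{An infinitely connected graphic matroid}\label{sec:ex}

Our example is built from ever finer paths running through the unit interval. This idea is borrowed from Kurkofka's whirl graph \cite{Kurkofka}. In contrast to that graph, our paths are vertex-disjoint, and they will be connected to each other only through limits.

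Let $\Dbb$ be the set of dyadic rationals in $(0,1)$. For $n\geq2$, let $Q_n$ be the path that runs in increasing order through the odd multiples of $2^{-n}$ in $(0,1)$. Let $E$ be the set of all edges of these paths. The \emph{length} of an edge is the distance between its endvertices. For any $\epsilon>0$, only finitely many edges have length at least $\epsilon$.

Let $\Sigma$ be the set of all empty, finite or infinite sums $\sum_k\pm2^{-n_k}$ with $n_1\geq1$ and $n_{k+1}\geq n_k+10$. It is compact, being a continuous image of a closed subset of $\{-1,0,1\}^\Nbb$. The terms with $n_k\leq10m$ can be chosen in at most $21^m$ ways and determine the sum up to $2^{-10m}$, so $\Sigma$ has measure zero. Our vertex set is
\[
V=(0,1)\cap(\Dbb+\Sigma),
\]
with its usual topology. It includes $\Dbb$ and is a countable union of compact sets. It includes no interval, so any compact subset of $V$ can be separated from any disjoint closed subset by a clopen subset of $V$. A \emph{cut} is the set $\delta(U)$ of edges with exactly one endvertex in a clopen set $U\se V$.

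A \emph{piece} $H$ consists of a compact set $V(H)\se V$ and a set $E(H)\se E$ of edges with both endvertices in $V(H)$. When we speak of the diameter or location of a piece, we mean that of its vertex set. Any cut contains only finitely many edges of $H$, since disjoint compact sets have positive distance. A \emph{split} of $H$ is a partition of $V(H)$ into two closed sets, possibly empty, with no edge of $H$ between them. A \emph{continuum} is a nonempty piece with no split into nonempty sets. Two continua with a common vertex form a continuum together. Also, if a sequence of continua converges to a point $x\in V$ and each meets the next, then their union together with $x$ is a continuum.

We can realise a piece as a compact subset of $\mathbb{R}^3$ by drawing its edges as semicircles in distinct half-planes bounded by the real line. Its components are then the maximal continua in it. The Cut Wire Theorem \cite[Theorem~5.2]{Nadler} says that if no component of $H$ meets both of two closed subsets of $V(H)$, then some split of $H$ separates them.

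\subsection{Continua and cuts}

Fix $P\se E$. A \emph{$P$-continuum} is a continuum with all its edges in $P$. We write $x\sim_P y$ if $x,y\in V$ lie in a common $P$-continuum. This is an equivalence relation, and the aim of this subsection is to show that inequivalent vertices are separated by a cut avoiding $P$.

\begin{lem}\label{solid}
Let $A_0,A_1,\dots$ be disjoint $P$-continua whose least vertices converge to $p$ and whose greatest vertices converge to $q>p$. Then any two points of $V\cap[p,q]$ lie in a $P$-continuum within $[p,q]$.
\end{lem}

\begin{proof}
Let $u<v$ be dyadic rationals in $(p,q)$, and let $m\in\Nbb$. We first find $i,j\geq m$ and a $P$-continuum within $(u,v)$ containing $u+2^{-i}$ and $v-2^{-j}$.

We may assume that $u$ and $v$ are multiples of $2^{1-m}$ and that $2^{1-m}<v-u$. For large $n$, the continuum $A_n$ has vertices on both sides of $[u,v]$, avoids $u$ and $v$, and only uses edges of paths $Q_i$ with $i\geq m$. Any edge of $A_n$ passing over $u$ then has endvertices $u\pm2^{-i}$ with $i\geq m$, and does not pass over $v$. There are only finitely many such edges, as $V(A_n)$ is closed and avoids $u$. Let $R_u$ be the set of their endvertices in $(u,v)$, and define $R_v$ similarly. Let $H$ be the piece induced by $A_n$ on its vertices in $[u,v]$. A split of $H$ separating $R_u$ from $R_v$ would extend to a split of $A_n$ into nonempty sets. So some component of $H$ meets both $R_u$ and $R_v$, as required.

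Next we join $u$ to $v$. Call $[u,v]$ the \emph{gap} of generation $0$. For each gap $[u',v']$ of generation $k$, choose a continuum as above, with $m$ exceeding by at least $10$ all exponents $i,j$ used in earlier generations. Let $[u',u'+2^{-i}]$ and $[v'-2^{-j},v']$ be gaps of generation $k+1$. All endpoints of gaps lie in the compact subset $[u,v]\cap(\{u,v\}+\Sigma)$ of $V$. So the closure $Z$ of the set of these endpoints is included in $V$. Each generation has finitely many gaps, and their lengths tend to $0$. Thus $Z$ and the chosen continua form a piece.

Consider any split of this piece. Its sides have positive distance, so for all gaps of sufficiently late generations, both endpoints and the chosen continuum lie on one side. By downward induction on the generation, this holds for all gaps. As each gap other than $[u,v]$ shares an endpoint with the gap from which it arose, one side of the split is empty. So $u$ and $v$ lie in a $P$-continuum within $[u,v]$.

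Finally, any $x\in V\cap[p,q]$ is the limit of a sequence of dyadic rationals in $(p,q)$. Joining each term to the next, we join the first term to $x$.
\end{proof}

\begin{lem}\label{local}
For each $x\in V$ and $\epsilon>0$ there is $d(x,\epsilon)\in(0,\epsilon]$ with the following property. If $|y-x|<d(x,\epsilon)$ and $y$ lies in a $P$-continuum of diameter at least $\epsilon$, then $x$ and $y$ lie in a $P$-continuum of diameter at most $\epsilon$.
\end{lem}

\begin{proof}
Suppose that $y_n\to x$ is a sequence of counterexamples, lying in $P$-continua $A_n$ of diameter at least $\epsilon$. Let $0<\eta<\epsilon/4$. Choose $\gamma\in(0,\eta)$ such that every edge with an endvertex in $I=(x-\gamma,x+\gamma)\sm\{x\}$ has length less than $\eta$. Let $H_n$ be the piece induced by $A_n$ on its vertices in $[x-2\eta,x+2\eta]$. For large $n$, let $A'_n$ be the component of $H_n$ containing $y_n$.

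If $A_n'$ lay within $I$, then some split of $H_n$ would have a side within $I$ containing $y_n$. By the choice of $\gamma$, this would also be a side of a split of $A_n$, which is impossible. Moreover, $x\notin A'_n$ since $y_n$ is a counterexample. So $A'_n$ has a vertex at distance at least $\gamma$ from $x$.

Suppose that infinitely many $A'_n$ are pairwise disjoint. Then Lemma~\ref{solid} applies to a subsequence, with $x\in[p,q]\se[x-2\eta,x+2\eta]$. The edge lengths in these continua tend to $0$, so one of them has a vertex in $[p,q]$. This joins $y_n$ to $x$ by a $P$-continuum of diameter at most $4\eta$, a contradiction.

By Ramsey's Theorem, every subsequence of $(y_n)$ therefore has a further subsequence in which any two terms lie in a $P$-continuum within $2\eta$ of $x$. Apply this successively to a decreasing sequence of values $\eta_k\to0$, and pick a term $y'_k$ from the $k$th of the nested subsequences obtained. The continua joining $y'_k$ to $y'_{k+1}$ form, together with $x$, a $P$-continuum of diameter less than $\epsilon$. This is again a contradiction.
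\end{proof}

\begin{lem}\label{envelope}
For any compact $Z\se V$ there is a piece $H$ with $Z\se V(H)$ and $E(H)\se P$ such that any two $\sim_P$-equivalent points of $Z$ lie in the same component of $H$.
\end{lem}

\begin{proof}
For each $m\in\Nbb$, choose a finite set $Z_m\se Z$ such that the open intervals of radius $d(z,2^{-m})$ around the points $z\in Z_m$ cover $Z$. For each pair of points of $Z_m\cup Z_{m+1}$ that lie in a $P$-continuum of diameter at most $4\cdot2^{-m}$, choose one such continuum. These continua meet $Z$ and their diameters tend to $0$, so together with $Z$ they form a piece $H$.

Let $x\neq y$ in $Z$ lie in a $P$-continuum, and choose $m$ so that its diameter is between $2^{-m}$ and $2\cdot 2^{-m}$. For $j\geq m$, let $x_j$ and $y_j$ be points of $Z_j$ whose intervals contain $x$ and $y$ respectively. By Lemma~\ref{local}, there are $P$-continua of diameter at most $2^{-j}$ joining $x_j$ to $x$ and $y_j$ to $y$. Hence we chose continua for the pair $\{x_m,y_m\}$ and for all the pairs $\{x_j,x_{j+1}\}$ and $\{y_j,y_{j+1}\}$. As $x_j\to x$ and $y_j\to y$, the points $x$ and $y$ lie in one component of $H$.
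\end{proof}

\begin{prop}\label{separate}
If $x\not\sim_P y$, then there is a clopen set $U\se V$ with $x\in U$, $y\notin U$ and $\delta(U)\cap P=\emptyset$.
\end{prop}

\begin{proof}
First we show that the quotient map $\pi\colon V\to V/{\sim_P}$ is closed. Let $F\se V$ be closed, and suppose that $v_n\to v\in V$ and $v_n\sim_P f_n\in F$. If $|v_n-f_n|\to0$, then $v\in F$. Otherwise Lemma~\ref{local} gives $v\sim_P v_n$ for some $n$. So $\pi^{-1}(\pi(F))$ is closed. As a closed image of a metric space, $V/{\sim_P}$ is normal and Hausdorff.

Let $Z\se V$ be compact, and let $H$ be as in Lemma~\ref{envelope}. Two inequivalent points of $Z$ lie in different components of $H$, so they are separated by a split of $H$. No split separates equivalent points of $Z$. Thus any two points of the compact space $\pi(Z)$ are separated by a clopen subset of it, and so $\pi(Z)$ has covering dimension at most $0$.

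By the countable sum theorem \cite[Theorem~7.2.1]{Engelking}, a normal space that is a countable union of closed subspaces of covering dimension at most $0$ has covering dimension at most $0$. Hence some clopen subset of $V/{\sim_P}$ contains $\pi(x)$ but not $\pi(y)$. Its inverse image $U$ is as required, since the endvertices of any edge in $P$ are equivalent.
\end{proof}

\subsection{The matroid}

We use the following axiomatisation of countable tame matroids.

\begin{thm}[Bowler and Carmesin {\cite[Theorem~1.4]{BC:det}}]\label{axiom}
Let $\mathcal C$ and $\mathcal D$ be sets of subsets of a countable set $E$ such that $|o\cap b|$ is finite and different from $1$ for all $o\in\mathcal C$ and $b\in\mathcal D$. Suppose that for each $e\in E$ and $P\se E-e$, either there is $o\in\mathcal C$ with $e\in o\se P+e$ or there is $b\in\mathcal D$ with $e\in b\se E\sm P$. Then the minimal nonempty members of $\mathcal C$ and $\mathcal D$ are the circuits and cocircuits of a matroid.
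\end{thm}

\begin{lem}
There is a graphic matroid $W$ on $E$ whose cocircuits are the minimal nonempty cuts. An edge $xy$ is spanned by $P$ in $W$ if and only if $x\sim_P y$.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the set of cuts, and let $\mathcal C$ consist of those edge sets of pieces that meet no cut just once. Let $e=xy$ and $P\se E-e$. If $x\not\sim_P y$, then by Proposition~\ref{separate} some cut contains $e$ and avoids $P$.

Now suppose that $x$ and $y$ lie in a $P$-continuum $A$. Every cut containing $e$ meets $E(A)$ in a finite nonempty set. By Zorn's Lemma, there is a minimal $X\se E(A)$ meeting every cut that contains $e$. We claim that $X+e\in\mathcal C$. If not, some cut $b$ meets $X+e$ only in an edge $f\in X$. By minimality, some cut $b'$ meets $X+e$ in $\{e,f\}$. Then $b\mathbin{\triangle}b'$ is a cut that contains $e$ and avoids $X$, a contradiction. So Theorem~\ref{axiom} gives a tame matroid $W$ with the stated cocircuits and closure operator.

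Let $(W/P)|F$ be a finite minor. Let $\Gamma$ be the finite graph with edge set $F$ whose vertices are the $\sim_P$-classes of the endvertices of these edges. Let $F'\se F$ and $e\in F\sm F'$. If $F'$ connects the endvertices of $e$ in $\Gamma$, then $P\cup F'$ spans $e$. Suppose that it does not. The clopen sets $U$ with $\delta(U)\cap P=\emptyset$ are unions of $\sim_P$-classes and form a Boolean algebra. By Proposition~\ref{separate}, they therefore induce all bipartitions of $V(\Gamma)$. So some cut contains $e$ and avoids $P\cup F'$, and $P\cup F'$ does not span $e$. Hence $(W/P)|F=M(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infcon}]
We show that in $W$ we have $\lambda(X)\geq\min(|X|,|E\sm X|)$ for each $X\se E$, where sizes are taken in $\Nbb\cup\{\infty\}$.

Any finite set of edges forms a forest, and any bipartition of its vertices is induced by a clopen set. So all finite sets are independent. If $X$ includes no cocircuit, then $E\sm X$ is spanning, and so $\lambda(X)$ is the rank of $X$, which is $|X|$. We may therefore assume that both $X$ and $E\sm X$ include cocircuits.

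A nonempty cut $\delta(U)$ meets all but finitely many $Q_n$, since both $U$ and $V\sm U$ contain vertices of $Q_n$ for large $n$. So for each large $n$ there are consecutive vertices $u_n<z_n<v_n$ of $Q_n$ such that exactly one of the edges $u_nz_n$ and $z_nv_n$ is in $X$. We pass to a subsequence along which $z_n$ converges to some $z\in[0,1]$, and $z$ is not a vertex of $Q_n$.

Fix such an $n$. For large $m$, the path $Q_m$ and the intervals $[u_n,u_n+2^{-m}]$ and $[v_n-2^{-m},v_n]$ avoid $z$ and $z_n$. The endpoints of each of these two intervals lie in a continuum within that interval, by Lemma~\ref{solid} applied to subpaths of the paths $Q_k$. Adding the subpath of $Q_m$ between the intervals, we get a continuum $A_n$ within $[u_n,v_n]$ that contains $u_n$ and $v_n$ but avoids $z$ and $z_n$. The edge $u_nz_n$ is spanned by $E(A_n)+z_nv_n$ but not by $E(A_n)$. So there is a circuit $o_n$ consisting of $u_nz_n$, $z_nv_n$ and edges of $A_n$.

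The compact sets $V(A_n)\cup\{z_n\}$ avoid $z$ and converge to $z$. Passing to a further subsequence, we may assume that each of them is included in a clopen set $U_n$ that avoids all the others. Let $O$ be the union of the $o_n$. For any circuit $o\se O$ and any cut $\delta(U)$, we have $o\cap o_n\cap\delta(U)=o\cap\delta(U\cap U_n)$. So $o\cap o_n$ meets no cut just once, and it is either empty or $o_n$. Hence the $o_n$ are the only circuits in $O$.

Each $o_n$ meets both $X$ and $E\sm X$. So $O\cap X$ and $O\sm X$ are independent, and they extend to bases of $X$ and $E\sm X$. The union of these bases includes infinitely many disjoint circuits, and thus $\lambda(X)=\infty$.
\end{proof}

\section{An open problem}\label{sec:open}

Theorem~\ref{main} describes each tame matroid, but it does not say which systems of finite minors and which sets of ends arise from matroids. Even for locally finite graphs this depends on the determinacy of certain games \cite{BC:det}. On a countable ground set, Theorem~\ref{axiom} at least gives a workable test. On larger sets one must also prove that bases exist. Our arguments start from a base, and so they do not settle the following question, which is the tame case of Problem~1.1 of \cite{OP}.

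\begin{oque}
Does Theorem~\ref{axiom} remain true if $E$ is uncountable?
\end{oque}

\end{document}
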